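\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\scal}{\operatorname{Scal}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\oo}{\mathrm{o}}

\newtheorem{lemma}{Lemma}

\begin{document}

\title[The Low Laplace Spectrum]
{The Low Laplace Spectrum of Metrics with Prescribed Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58J50, 53C21}

\keywords{Laplace operator, prescribed eigenvalues, positive scalar curvature,
surgery, expander}


\begin{abstract}
If a closed manifold of dimension at least four admits positive scalar
curvature, then the scalar curvature function, the volume, and any finite
initial part of the Laplace spectrum, with multiplicities, can be prescribed
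simultaneously.
In particular, the first eigenvalue is unbounded on the unit volume metrics of
scalar curvature one.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Result}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$ and let
$0=\lambda_0(g)<\lambda_1(g)\leq\lambda_2(g)\leq\cdots$ be the eigenvalues of
its Laplace operator, repeated according to multiplicity.
If the Ricci curvature is nonnegative, then Cheng's estimate \cite{cheng} and
Bishop's volume comparison give
\begin{equation}\label{bound}
\lambda_1(g)\,\vol(M,g)^{2/n} \leq C
\end{equation}
with a constant depending only on $n$.
On the $2$-sphere such a bound holds for all metrics by a theorem of Hersch
\cite{hersch}, and Berger \cite{berger} raised the question of similar bounds
on other manifolds.
Colbois and Dodziuk \cite{colbois-dodziuk} showed that without a curvature
assumption there is none if $n\geq3$.

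In these dimensions the low spectrum is in fact arbitrary.
Colin de Verdi\`ere \cite{cdv87} proved that any finite number of eigenvalues
can be prescribed.
Lohkamp \cite{lohkamp96} showed that the volume can be fixed as well, and that
one may in addition prescribe the \emph{integral} of the scalar curvature or
require \emph{negative} Ricci curvature.
He and Wang \cite{he-wang} prescribe the volume together with Dirichlet
eigenvalues.
Recently Mukherjee \cite{mukherjee} approximated any finite list of eigenvalues
by manifolds of constant negative curvature, with varying topology and without
prescribing the volume.

There is a parallel development for the scalar curvature.
If $n\geq3$ and $M$ admits positive scalar curvature, then by Kazdan and Warner
\cite{kazdan-warner} every smooth function on $M$ is the scalar curvature of
some metric.
Kobayashi \cite{kobayashi} and Matsuo \cite{matsuo} showed that this metric can
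be chosen to have a given volume.

These results leave open whether a \emph{pointwise lower bound} on the scalar
curvature restricts the low spectrum at given volume.
We know of no earlier answer even to the question whether \eqref{bound} holds
for the metrics of positive scalar curvature on $S^n$, $n\geq4$.
On some manifolds the scalar curvature does control the spectrum.
B\"ar and Dahl \cite[proof of Cor.~2.5]{baer-dahl03} found that on a spin
manifold with $|\hat A(M)|>2^{n/2-1}$ the first eigenvalue is bounded on the set
of metrics with $|\scal|\leq1$.
Our result is that on manifolds admitting positive scalar curvature no
restriction exists.

\medskip

{\bf Theorem.}
{\em Let $M$ be a closed connected manifold of dimension $n\geq4$ which admits a
metric of positive scalar curvature.
Let $f\in C^\infty(M)$, let $V>0$, and let
$0<\ell_1\leq\ell_2\leq\cdots\leq\ell_N$.

Then there is a smooth Riemannian metric $g$ on $M$ with
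\begin{itemize}
\item $\scal_g=f$,
\item $\vol(M,g)=V$,
\item $\lambda_k(g)=\ell_k$ for $k=1,\ldots,N$.
\end{itemize}
}

\medskip

The choice $f\equiv1$ shows that the assumption on $M$ is necessary.
It also shows that \eqref{bound} fails under positive scalar curvature on every
such $M$, for instance on $S^4$.

The theorem has a consequence for the Yamabe problem.
A metric of constant scalar curvature $\kappa>0$ and volume $V$ is a critical
point, with critical value $\kappa V^{2/n}$, of the total scalar curvature
functional normalized by volume and restricted to a conformal class.
Modulo scaling, its Morse index is the number of $k\geq1$ with
$\lambda_k<\kappa/(n-1)$ and its nullity is the multiplicity of $\kappa/(n-1)$.
Hence \emph{critical value, index, and nullity can be prescribed
independently}.
In particular, there are strictly stable critical points with arbitrarily large
critical value, although the value at an absolute minimum never exceeds that of
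the round sphere \cite{aubin}.

The assumption $n\geq4$ is used only to perform surgery on circles.
For $n=3$ and constant $f$ the proof gives the same conclusion on the connected
sum of $M$ with a number of copies of $S^1\times S^2$, the number depending on
the data.
We make no claim about a fixed $3$-manifold.

\section{The Proof}

The proof consists of three constructions and a fixed point argument.
We first obtain approximately the right spectrum and volume, together with very
large scalar curvature, on $M$ with many handles attached
(Lemma~\ref{lemmagraph}).
We then remove the handles (Lemma~\ref{lemmasurgery}) and lower the scalar
curvature (Lemmas~\ref{lemmawiggle} and~\ref{lemmaexact}).
All this is done for a family of metrics which is large enough to absorb the
errors.
This way of handling multiple eigenvalues is due to Colin de Verdi\`ere
\cite{cdv87,cdv88}.

Our Laplacian is $\Delta=d^*d$.
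We put $a:=\frac{4(n-1)}{n-2}$, so that the metric $u^{4/(n-2)}g$ has scalar
curvature $u^{-\frac{n+2}{n-2}}(a\Delta u+\scal_g u)$.
Unless stated otherwise, continuity of a family of metrics or functions refers
to the $C^\infty$-topology.
We use the following two known results.

\smallskip

\emph{Surgery.}
Let $(X,g)$ be a closed manifold of dimension $n$ with $\scal_g>c\geq0$.
\begin{itemize}
\item[(S1)]
If $n\geq3$, then for all sufficiently small $\varrho>0$ the complement of a
given number of disjoint discs in $X$ has a metric with $\scal>c$ which, in polar
coordinates near each boundary component, is the product of an interval with the
round sphere of radius $\varrho$.
\item[(S2)]
If $n\geq4$ and $\Gamma\subset X$ is a finite union of disjoint framed circles,
then the manifold obtained by surgery along $\Gamma$ has a metric with $\scal>c$
which agrees with $g$ outside an arbitrarily small given neighborhood of
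$\Gamma$.
\end{itemize}
For $c=0$ this is the construction of Gromov and Lawson \cite{gromov-lawson}.
For general $c$ see \cite[Thm.~2.1]{hoelzel}, applied to the curvature condition
$\scal>c$.
In (S2) that theorem produces ends $S^1\times S^{n-2}(\varrho)\times(0,\infty)$
with $\varrho$ arbitrarily small, and one closes them by
$D^2\times S^{n-2}(\varrho)$.

\smallskip

\emph{Expanders.}
For every square number $m$ there are four permutations $\pi_1,\ldots,\pi_4$ of
a set $Z$ with $m$ elements such that
\begin{equation}\label{expander}
\sum_{\alpha=1}^4\sum_{x\in Z}\bigl(h(\pi_\alpha x)-h(x)\bigr)^2
\geq (8-5\sqrt2)\sum_{x\in Z}h(x)^2
\end{equation}
for all $h:Z\to\RR$ with sum zero.
These are the graphs of Margulis and Gabber--Galil, see
\cite[Thm.~8.2]{hoory-linial-wigderson}.

\smallskip

From now on $M$, $f$, $V$, and $\ell_1,\ldots,\ell_N$ are fixed.
Let
$$
H:=\Bigl\{y=(y_0,\ldots,y_N)\in\RR^{N+1}\,\Big|\,\sum_i y_i=0\Bigr\}
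$$
and let $\Sym$ be the space of symmetric endomorphisms of $H$ with the operator
norm.
We denote the eigenvalues of $A\in\Sym$ by
$\lambda_1(A)\leq\cdots\leq\lambda_N(A)$.
The formula
$$
\langle Ay,y\rangle=\sum_{i<j}c_{ij}(A)\,(y_i-y_j)^2
$$
defines linear coordinates $c_{ij}$ on $\Sym$.
If they are all positive, then $A$ is the Laplacian of a weighted complete graph.
The first lemma goes back to \cite[\S4]{cdv88}.

\begin{lemma}\label{lemmamatrix}
There is $A_0\in\Sym$ with $\lambda_k(A_0)=\ell_k$ for all $k$ and
$c_{ij}(A_0)>0$ for all $i<j$.
\end{lemma}

\begin{proof}
The vectors $r_k=(1,\ldots,1,-k,0,\ldots,0)/\sqrt{k(k+1)}$, with $k$ entries
equal to $1$, form an orthonormal basis $r_1,\ldots,r_N$ of $H$.
Put $m_k:=\ell_{N+1-k}$ and $A_0:=\sum_k m_k\,r_kr_k^\top$.
The number $-c_{ij}(A_0)$ is the $(i,j)$-entry of this matrix.
Since the $m_k$ are nonincreasing, we get for $i<j$
$$
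c_{ij}(A_0)=\frac{m_j}{j+1}-\sum_{k=j+1}^N\frac{m_k}{k(k+1)}
\geq\frac{m_j}{N+1}>0. \qedhere
$$
\end{proof}

For a function $v$ on a closed connected Riemannian manifold $(X,g)$ we write
$$
E_g(v):=\int_X|dv|^2\,dV,\qquad Q_g(v):=\min_{c\in\RR}\int_X(v-c)^2\,dV .
$$
Let $J$ be a linear map from $H$ to the Lipschitz functions on $X$.
We call $(g,J)$ an \emph{$\eps$-model} for $A\in\Sym$ if
\begin{itemize}
\item[(a)] $|\vol(X,g)-V|<\eps$,
\item[(b)] $|Q_g(Jy)-1|<\eps$ and $|E_g(Jy)-\langle Ay,y\rangle|<\eps$ for all
unit vectors $y\in H$,
\item[(c)] $\lambda_k(g)>\lambda_k(A)-\eps$ for $k=1,\ldots,N$, and
$\lambda_{N+1}(g)>1/\eps$.
\end{itemize}
These conditions are open with respect to the $C^0$-topology on metrics.

\begin{lemma}\label{lemmamodel}
Let $K\subset\Sym$ be compact and let $\eta>0$.
If $\eps>0$ is small enough, depending only on $K$ and $\eta$, then every
$\eps$-model $(g,J)$ for an $A\in K$ determines an element $\hat A(g,J)\in\Sym$
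such that
\begin{itemize}
\item $|\hat A(g,J)-A|<\eta$,
\item $\lambda_k(\hat A(g,J))=\lambda_k(g)$ for $k=1,\ldots,N$.
\end{itemize}
For fixed $J$ it depends continuously on $g$ in the $C^0$-topology.
\end{lemma}

\begin{proof}
We work in the Hilbert space $L^2(X)/\RR$ with squared norm $Q=Q_g$.
The constants in $\OO(\eps)$ depend only on $K$.
By (b) the map $J_1:=J(J^*J)^{-1/2}$ is an isometric embedding of $H$, and
$E(J_1y)=\langle Ay,y\rangle+\OO(\eps)|y|^2$.
Put $\Lambda:=1+\max_{A\in K}|A|$.
For small $\eps$ we have $\lambda_N(g)\leq\Lambda$ by the min-max principle and
$\lambda_{N+1}(g)\geq2\Lambda$ by (c).

Let $e_1,\ldots,e_N$ be orthonormal eigenfunctions for
$\lambda_1(g),\ldots,\lambda_N(g)$ and let $\Pi$ be the orthogonal projection
onto their span.
Let $v_1,\ldots,v_N$ be the images under $J_1$ of an orthonormal basis of $H$ and
put $w_i:=v_i-\Pi v_i$.
Then $E(w_i)\geq2\Lambda Q(w_i)$ and $\sum_i\langle v_i,e_k\rangle^2\leq1$.
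Therefore
\begin{align*}
\tr A-N\Lambda+\OO(\eps)
&=\sum_i\bigl(E(v_i)-\Lambda Q(v_i)\bigr)\\
&=\sum_k(\lambda_k(g)-\Lambda)\sum_i\langle v_i,e_k\rangle^2
+\sum_i\bigl(E(w_i)-\Lambda Q(w_i)\bigr)\\
&\geq\sum_k\lambda_k(g)-N\Lambda+\frac12\sum_iE(w_i).
\end{align*}
By (c) this gives $E(w_i)=\OO(\eps)$, and hence $Q(w_i)=\OO(\eps)$.
Thus $J_2:=\Pi J_1$ satisfies $Q(J_2y)=(1+\OO(\eps))|y|^2$ and
$E(J_2y)=\langle Ay,y\rangle+\OO(\eps)|y|^2$.
The map $J_3:=J_2(J_2^*J_2)^{-1/2}$ is an isometry from $H$ onto the span of
$e_1,\ldots,e_N$.
We define $\hat A$ by $\langle\hat Ay,y\rangle:=E(J_3y)$.
It has the required eigenvalues and $|\hat A-A|=\OO(\eps)$.

The forms $E_g$ and $Q_g$ on $H^1(X)/\RR$ depend norm continuously on $g$ in the
$C^0$-topology.
So does the compact operator representing $Q_g$ with respect to $E_g$.
Because $\lambda_N(g)<\lambda_{N+1}(g)$, the same is true of its spectral
projection $\Pi$, and hence of $\hat A$.
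\end{proof}

In the next lemma each vertex of the complete graph is replaced by an expander
made of spheres, and each edge by long cylinders.
Expander clusters joined by long corridors were used by Mukherjee
\cite{mukherjee} for hyperbolic manifolds.
Here an edge is represented by many cylinders in parallel.
This makes it possible to choose the volume independently of the eigenvalues.

\begin{lemma}\label{lemmagraph}
Let $n\geq3$.
There is a compact neighborhood $K\subset\Sym$ of $A_0$ with the following
property.
For all $\eps>0$ and $\sigma>0$ there are a connected sum $X$ of $M$ with
finitely many copies of $S^1\times S^{n-1}$, a continuous family of metrics
$g_A$, $A\in K$, on $X$, and a map $J$ such that
\begin{itemize}
\item $(g_A,J)$ is an $\eps$-model for $A$,
\item $\scal_{g_A}>\sigma$,
\item $g_A$ is independent of $A$ outside finitely many disjoint, smoothly
embedded closed balls.
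\end{itemize}
\end{lemma}

\begin{proof}
Let $S$ be the unit sphere of dimension $n-1$, with metric $g_S$ and volume
$\omega$.
Let $P$ be $S^n$ with $N+8$ open discs removed, let $D$ be $S^n$ with one open
disc removed, and let $M^\circ$ be $M$ with one open disc removed.
By (S1) and rescaling we can fix metrics of positive scalar curvature on these
three blocks which are products of $S$ with an interval near each boundary
component.
Put $V_0:=\vol(P)+N\vol(D)$.

Fix a smooth function $\chi\geq0$ on $S$ which is supported in a hemisphere and
does not vanish identically.
For a positive function $\phi$ on $\RR\times S$ the metric $\phi^2dt^2+g_S$ has
scalar curvature $(n-1)(n-2)+2\Delta_S\phi/\phi$.
Choose $s_0>0$ so small that $s_0\chi\leq\frac12$ and
$|2\Delta_S(1+s\chi)|\leq1+s\chi$ for $|s|\leq s_0$.
The function
$$
\Theta(s):=\frac1\omega\int_S\frac{dV}{1+s\chi}
$$
is strictly decreasing and $\Theta(0)=1$.
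Hence
$$
K:=\{A\in\Sym\,|\,c_{ij}(A)=c_{ij}(A_0)\,\Theta(s_{ij})
\text{ with }|s_{ij}|\leq s_0\text{ for all }i<j\}
$$
is a compact neighborhood of $A_0$.
Its elements are positive definite and the $s_{ij}$ are continuous functions on
$K$.

The construction depends on a large number $L$.
Constants $C$ and error terms will be uniform in $A\in K$ and refer to
$L\to\infty$.
Put
$$
\delta:=\frac{\omega}{V_0L^3},
$$
let $m$ be the largest square number with $(N+1)\,mV_0\,\delta^{n/2}\leq V$, and
let $q:=\lfloor m/L^2\rfloor$.
Then $m$ is of order $L^{3n/2}$, so $1\leq q<m$ for large $L$, and
\begin{equation}\label{parameters}
(N+1)\,mV_0\,\delta^{n/2}\to V,\qquad
\delta\,mV_0=(1+\oo(1))\frac{q\omega}{L},\qquad
qL=\OO(m/L).
\end{equation}
Take $Z$ and $\pi_1,\ldots,\pi_4$ as in \eqref{expander} and fix a subset
$Z'\subset Z$ with $q$ elements.

For $i=0,\ldots,N$ we build a manifold $Y_i$ from copies $P_x$ of $P$, $x\in Z$.
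Label the boundary spheres of $P_x$ by $1^\pm,\ldots,4^\pm$ and by the numbers
$j\in\{0,\ldots,N\}$, $j\neq i$.
If $x\notin Z'$, close the $N$ spheres with labels $j$ by copies of $D$, with one
exception in $Y_0$, where $M^\circ$ is used instead of $D$.
We call $P_x$ together with the pieces attached to it a \emph{cell}.
Using the same gluing maps for all $x$, we get only finitely many isometry types
of cells, independently of $L$.
Now glue the sphere $\alpha^+$ of $P_x$ to the sphere $\alpha^-$ of
$P_{\pi_\alpha x}$ for all $\alpha$ and $x$.
This gives $Y_i$, which is connected by \eqref{expander}.

For $i<j$ and $x\in Z'$ join the sphere $j$ of $P_x\subset Y_i$ to the sphere $i$
of $P_x\subset Y_j$ by a cylinder $[0,L_{ij}]\times S$, where
$L_{ij}:=L/c_{ij}(A_0)$.
All gluings are isometric, and those not involving $M^\circ$ are made compatibly
with orientations.
The result $X$ is a connected sum of $M$ with copies of $S^1\times S^{n-1}$.

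Let $h_A$ be the metric on $X$ which is the given one on the $Y_i$ and equals
$$
\phi^2dt^2+g_S,\qquad\phi(t,\theta)=1+s_{ij}\,\beta(t)\,\chi(\theta),
$$
on the cylinders from $Y_i$ to $Y_j$.
Here $\beta:[0,L_{ij}]\to[0,1]$ is smooth, vanishes within distance $1$ of the
endpoints, and equals $1$ on $[2,L_{ij}-2]$.
The dependence on $A$ is confined to one ball in each cylinder.
The scalar curvature of $h_A$ has a positive lower bound independent of $L$ and
$A$.
Thus
$$
g_A:=\delta\,h_A
$$
has scalar curvature greater than $\sigma$ for large $L$.

It remains to verify (a), (b), and (c).
The integrals below are taken with respect to $h_A$.
We have $\vol(Y_i)=mV_0+\OO(q)$, and the cylinders have total volume $\OO(qL)$.
So (a) follows from \eqref{parameters}.
With $\rho:=mV_0\,\delta^{n/2}$ we put
$$
e(v):=\frac{1}{\delta\,mV_0}\int_X|dv|^2\,dV=\frac{E_{g_A}(v)}{\rho},\qquad
\|v\|^2:=\frac{1}{mV_0}\int_Xv^2\,dV=\frac{\|v\|_{L^2(g_A)}^2}{\rho}.
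$$

For $y\in H$ let $v_y$ be the function which equals $y_i$ on $Y_i$ and is affine
in $t$ on the cylinders.
Then
$$
\int_X|dv_y|^2\,dV
=q\sum_{i<j}\frac{(y_i-y_j)^2}{L_{ij}^2}\int_0^{L_{ij}}\!\!\int_S\frac{dV\,dt}{\phi}
=(1+\OO(1/L))\,\frac{q\omega}{L}\,\langle Ay,y\rangle ,
$$
so $e(v_y)=(1+\oo(1))\langle Ay,y\rangle$.
If $|y|=1$, then $\|v_y\|^2=1+\OO(1/L)$ and the mean value of $v_y$ is
$\OO(1/L)$.
Hence (b) holds for $Jy:=\rho^{-1/2}v_y$ and large $L$.

To prove (c) let $v$ be any smooth function on $X$.
Fix $i$, let $v_x$ be the mean value of $v$ on the cell of $Y_i$ with index $x$,
and let $E_x$ be the integral of $|dv|^2$ over this cell.
By the Poincar\'e and trace inequalities, the integrals of $(v-v_x)^2$ over the
cell and over its boundary are at most $CE_x$.
Comparing on a common boundary sphere gives
$(v_x-v_{\pi_\alpha x})^2\leq C(E_x+E_{\pi_\alpha x})$.
Put $y_i:=\frac1m\sum_xv_x$.
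By \eqref{expander} we get $\sum_x(v_x-y_i)^2\leq C\sum_xE_x$, and therefore
\begin{equation}\label{poincare}
\int_{Y_i}(v-y_i)^2+\int_{\partial Y_i}(v-y_i)^2\leq C\int_{Y_i}|dv|^2 .
\end{equation}
The vector $y=(y_0,\ldots,y_N)\in\RR^{N+1}$ depends linearly on $v$.

On a cylinder from $Y_i$ to $Y_j$ write
$v(L_{ij},\theta)-v(0,\theta)=y_j-y_i+z(\theta)$.
The Cauchy--Schwarz inequality yields for each $\theta\in S$
$$
\int_0^{L_{ij}}\frac{(\partial_tv)^2}{\phi}\,dt
\geq\frac{(y_j-y_i+z(\theta))^2}{\int_0^{L_{ij}}\phi\,dt}
\geq\frac{(1-L^{-1/2})(y_j-y_i)^2-L^{1/2}z(\theta)^2}
{L_{ij}\,(1+s_{ij}\chi(\theta))\,(1+\OO(1/L))}.
$$
We integrate over $S$ and sum over all cylinders.
By \eqref{poincare} the terms containing $z$ contribute at most
$CL^{-1/2}\sum_i\int_{Y_i}|dv|^2$ in absolute value.
For large $L$ this is less than the energy of $v$ on the $Y_i$.
Using \eqref{parameters} we conclude
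\begin{equation}\label{energy}
e(v)\geq(1-\oo(1))\sum_{i<j}c_{ij}(A)\,(y_i-y_j)^2 .
\end{equation}

Next, \eqref{poincare} implies
$$
\int_{Y_i}v^2\leq(1+1/L)\vol(Y_i)\,y_i^2+CL\int_{Y_i}|dv|^2 .
$$
The integral of $v^2$ over a cylinder is at most $CL\int_Sv(0,\theta)^2$ plus
$CL^2$ times the energy of $v$ on it.
Again by \eqref{poincare}, all cylinders together contribute at most
$CqL|y|^2+CL^2\int_X|dv|^2$.
Since $qL=\OO(m/L)$ and $L^2\delta=\OO(1/L)$, we obtain
\begin{equation}\label{mass}
\|v\|^2\leq\Bigl(1+\frac CL\Bigr)|y|^2+\frac CL\,e(v).
\end{equation}

Let $1\leq k\leq N+1$.
Impose on $v$ the $k$ linear conditions that $y$ lie in $H$ and be orthogonal to
the first $k-1$ eigenvectors of $A$.
If $k\leq N$, then \eqref{energy} and \eqref{mass} give
$e(v)\geq(\lambda_k(A)-\oo(1))\|v\|^2$.
If $k=N+1$, then $y=0$ and $e(v)\geq(L/C)\|v\|^2$.
Now (c) follows for large $L$ from the max-min principle.
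\end{proof}

We now remove the handles.
B\"ar and Dahl \cite{baer-dahl03,baer-dahl04} combined the Gromov--Lawson
construction with cut-off test functions to control eigenvalues under surgery,
and we use their argument for condition (b).
In \cite{baer-dahl03} the term $\scal$ in the conformal Laplacian keeps low
eigenfunctions away from the piece that is glued in.
The Laplacian has no such term, and the new piece may carry small eigenvalues.
We therefore shrink it conformally and pay for this with scalar curvature.

\begin{lemma}\label{lemmasurgery}
Let $X$ be a closed connected manifold of dimension $n\geq4$ and let $X'$ be
obtained by surgery along a finite union $\Gamma$ of disjoint framed circles.
Let $K\subset\Sym$ be compact, let $\kappa>0$, and let $1/\eps>|A|$ for all
$A\in K$.
Suppose that $(g_A,J)$, $A\in K$, is a continuous family of $\eps$-models for $A$
on $X$, that $g_A$ is independent of $A$ near $\Gamma$, and that
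$\scal_{g_A}>\kappa+a/\eps$.

Then there is a continuous family $(g_A',J')$ of $\eps$-models for $A$ on $X'$
with $\scal_{g_A'}>\kappa$.
\end{lemma}

\begin{proof}
Choose $\sigma>a/\eps$ such that $\scal_{g_A}>\kappa+\sigma$ for all $A$.
Let $\varrho$ be the distance from $\Gamma$ and put $X_r:=\{\varrho\geq r\}$ for
small $r>0$.
Error terms refer to $r\to0$ and are uniform in $A$.
By (S2) there are metrics $\gamma_A$ on $X'$ with
$\scal_{\gamma_A}>\kappa+\sigma$ which agree with $g_A$ on $X_r$ and are
independent of $A$ on $W:=X'-X_r$.
Integrals without further specification are taken over $X'$ with respect to
$\gamma_A$.

Choose a smooth function $\psi:X'\to[0,1]$ with $\psi=1$ on $W$, $\psi=0$ on
$X_{2r}$, and $|d\psi|\leq2/r$.
Fix a smooth function $\zeta\geq0$, independent of $r$ and not identically zero,
with compact support in $X-\Gamma$.
Let $u$ be the unique solution of
\begin{equation}\label{shrink}
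a\Delta u+(\sigma\psi+\zeta)u=\zeta
\end{equation}
on $(X',\gamma_A)$.
It depends continuously on $A$.
The function $w:=1-u$ solves $a\Delta w+(\sigma\psi+\zeta)w=\sigma\psi$.
So the maximum principle gives $0<u\leq1$.
We define
$$
g_A':=u^{4/(n-2)}\gamma_A,\qquad J'y:=(1-\psi)Jy .
$$
Then
$$
\scal_{g_A'}
=u^{-\frac{n+2}{n-2}}\bigl((\scal_{\gamma_A}-\sigma\psi)u+\zeta(1-u)\bigr)
>\kappa\,u^{-\frac4{n-2}}\geq\kappa .
$$

The function $w$ minimizes
$I(w)=\int\bigl(a|dw|^2+\zeta w^2+\sigma\psi(1-w)^2\bigr)$.
The integrand of $I(\psi)$ vanishes outside $\{r\leq\varrho\leq2r\}$, a set of
volume $\OO(r^{n-1})$.
Hence
$$
I(w)\leq I(\psi)=\OO(r^{n-3})=\oo(1).
$$
For fixed small $r_0$ the manifold $X_{r_0}$ is connected and contains the
support of $\zeta$, so $w\to0$ in $H^1(X_{r_0})$.
On $X_{2r}$ we have $a\Delta w+\zeta w=0$.
By interior elliptic estimates $u\to1$ uniformly on compact subsets of
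$X-\Gamma$.
Moreover,
$$
\vol(W,g_A')\leq\int_Wu^2\leq I(w)/\sigma=\oo(1).
$$
It follows that $\vol(X',g_A')\to\vol(X,g_A)$.
Since $Jy$ is Lipschitz and $\int|d\psi|^2=\OO(r^{n-3})$, we have $J'y\to Jy$ in
$H^1(X)$.
Together with $0<u\leq1$ this gives $E_{g_A'}(J'y)\to E_{g_A}(Jy)$ and
$Q_{g_A'}(J'y)\to Q_{g_A}(Jy)$.
Thus (a) and (b) hold for small $r$.

For (c) let $v$ be a smooth function on $X'$ and put $\hat v:=uv$.
Multiply \eqref{shrink} by $uv^2$, integrate, and use
$|d\hat v|^2=u^2|dv|^2+\langle du,d(uv^2)\rangle$.
This yields
$$
aE_{g_A'}(v)=a\int u^2|dv|^2
=\int\Bigl(a|d\hat v|^2+\sigma\psi\,\hat v^2-\zeta\,(u^{-1}-1)\,\hat v^2\Bigr).
$$
As $u\to1$ uniformly on the support of $\zeta$, we get
$$
E_{g_A'}(v)\geq\int_{X_r}|d\hat v|^2+\frac\sigma a\int_W\hat v^2-\oo(1)\int\hat v^2,
\qquad
\|v\|^2_{L^2(g_A')}=\int u^{\frac4{n-2}}\hat v^2\leq\int\hat v^2 .
$$
Let $0=\nu_0<\nu_1\leq\cdots$ be the Neumann eigenvalues of $(X_r,g_A)$.
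Requiring $\hat v|_{X_r}$ to be orthogonal to the eigenfunctions for
$\nu_0,\ldots,\nu_{k-1}$, we obtain from the max-min principle
\begin{equation}\label{neumann}
\lambda_k(g_A')\geq\min\{\nu_k,\sigma/a\}-\oo(1).
\end{equation}

Finally we compare $\nu_k$ with $\lambda_k(g_A)$ for $k\leq N+1$.
If $h$ is a function on $[r,r_0]$ with $h(r_0)=0$, then integration by parts gives
$\int h^2\varrho^{n-4}d\varrho\leq-\frac2{n-3}\int hh'\varrho^{n-3}d\varrho$,
and hence
$$
\int_r^{r_0}h^2\varrho^{n-4}\,d\varrho
\leq\frac4{(n-3)^2}\int_r^{r_0}(h')^2\varrho^{n-2}\,d\varrho .
$$
We apply this along the geodesics normal to $\Gamma$, after multiplication by a
fixed cut-off function, and find
$\int_{X_r}\varrho^{-2}v^2\leq C\|v\|_{H^1(X_r)}^2$ with $C$ independent of $r$.
Let $\chi$ be equal to $0$ for $\varrho\leq r$, to
$2\log(\varrho/r)/|\log r|$ for $r\leq\varrho\leq\sqrt r$, and to $1$ for
$\varrho\geq\sqrt r$.
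For $v\in H^1(X_r)$ we then have $\chi v\in H^1(X)$ and
$$
\|d(\chi v)\|_{L^2(X)}\leq\|dv\|_{L^2(X_r)}+\frac{C}{|\log r|}\|v\|_{H^1(X_r)},
\qquad
\|(1-\chi)v\|_{L^2(X_r)}\leq C\sqrt r\,\|v\|_{H^1(X_r)} .
$$
If $\nu_k\leq\lambda_k(g_A)$, we use this on the span of the Neumann
eigenfunctions for $\nu_0,\ldots,\nu_k$ and get
$\lambda_k(g_A)\leq\nu_k+\oo(1)$.
So $\nu_k\geq\lambda_k(g_A)-\oo(1)$ in any case.
Since $\sigma/a>1/\eps>|A|$ and $K$ is compact, \eqref{neumann} now implies (c)
for small $r$.
\end{proof}

Scalar curvature can be decreased by $C^0$-small changes of the metric.
This was discovered by Lohkamp \cite{lohkamp99}.
Aliouane, Rifford, and Theilli\`ere \cite{aliouane-rifford-theilliere} gave a
proof by corrugations, and exact prescription for a single metric has recently
been obtained in \cite{wan,local,exact}.
The next two lemmas use the same ideas, corrugation followed by a conformal
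correction.
We include proofs because we need continuous dependence on parameters.
Fix $p\in(n,\infty)$ and a background metric on $M$ to define norms.

\begin{lemma}\label{lemmawiggle}
Let $n\geq3$ and let $g_z$ and $\phi_z$ be continuous families of smooth metrics
and smooth functions on $M$, parametrized by a compact metric space.
For every $\delta>0$ there is a continuous family of smooth metrics $\gamma_z$
such that
\begin{itemize}
\item $\gamma_z$ and $g_z$ have the same volume element,
\item $\|\gamma_z-g_z\|_{C^0}<\delta$,
\item $\|\scal_{\gamma_z}-(\scal_{g_z}-\phi_z^2)\|_{W^{-1,p}}<\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $1=\sum_\alpha\chi_\alpha^2$ with finitely many smooth functions
$\chi_\alpha$ supported in charts.
We may treat the functions $\chi_\alpha\phi_z$ one after the other, so we can
assume that $\phi_z$ is supported in a fixed compact subset of a chart
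$(x_1,\ldots,x_n)$.
We drop the index $z$.
All choices will be continuous and all estimates uniform in $z$.

Apply the Gram--Schmidt process to $dx_1,\ldots,dx_n$ and let $e_1,\ldots,e_n$ be
the dual orthonormal frame.
Then $e_1(x_1)=|dx_1|$ and $e_i(x_1)=0$ for $i\geq2$.
For large $\nu$ put
$$
\psi:=\frac{\phi\,\sin(\nu x_1)}{\nu\,|dx_1|}
$$
and let $\gamma$ be the metric for which
$e_1,\,e^{-\psi}e_2,\,e^{\psi}e_3,\,e_4,\ldots,e_n$ is orthonormal.
It agrees with $g$ outside the support of $\phi$, has the same volume element,
and $\|\gamma-g\|_{C^0}=\OO(1/\nu)$.
The function $\psi$ and its first and second derivatives along $e_2,\ldots,e_n$
are $\OO(1/\nu)$, whereas $e_1(\psi)=\phi\cos(\nu x_1)+\OO(1/\nu)$.

For any orthonormal frame with $[e_i,e_j]=\sum_kb_{ij}^ke_k$ and
$B_i:=\sum_kb_{ik}^k=-\operatorname{div}e_i$ one has
$$
\scal=\sum_i\bigl(2e_i(B_i)-B_i^2\bigr)
-\frac14\sum_{i,j,k}(b_{ij}^k)^2-\frac12\sum_{i,j,k}b_{ij}^kb_{ik}^j .
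$$
We compare this expression for the two frames.
Since $e_1$ and the volume element are unchanged, so are $B_1$ and $e_1(B_1)$.
For $i\geq2$ the terms $B_i$ and $e_i(B_i)$ change by $\OO(1/\nu)$.
The functions $b_{12}^2=-b_{21}^2$ and $b_{13}^3=-b_{31}^3$ are replaced by
$b_{12}^2-e_1(\psi)$ and $b_{13}^3+e_1(\psi)$, and all other $b_{ij}^k$ change by
$\OO(1/\nu)$.
The two exceptional functions enter the last two sums only through
$-(b_{12}^2)^2-(b_{13}^3)^2$.
Therefore
$$
\scal_\gamma=\scal_g-\phi^2-\phi^2\cos(2\nu x_1)
+2\phi\,(b_{12}^2-b_{13}^3)\cos(\nu x_1)+\OO(1/\nu),
$$
with a uniform remainder.
An integration by parts in $x_1$ shows that the two oscillating terms are
$\OO(1/\nu)$ in $W^{-1,p}$.
\end{proof}

The conformal correction is obstructed if the linearized equation has a kernel.
This happens, for example, if $f$ is constant and $f/(n-1)$ is one of the
$\ell_k$.
We therefore solve the equation only modulo a finite dimensional space and keep
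that space as a further parameter.

\begin{lemma}\label{lemmaexact}
Let $n\geq3$ and let $g_z$, $z\in T$, be a continuous family of metrics on $M$
with $\scal_{g_z}>f+1$, where $T$ is a compact metric space.
Then there is a finite dimensional subspace $F\subset C^\infty(M)$, with closed
unit ball $F_1$ for the supremum norm, such that the following holds.

For every $\delta>0$ there are smooth metrics $\hat g_{z,t}$, depending
continuously on $(z,t)\in T\times F_1$ in the $C^0$-topology, and a continuous
map $e:T\times F_1\to F$ such that
\begin{itemize}
\item $\|\hat g_{z,t}-g_z\|_{C^0}<\delta$ and $\|e(z,t)\|_{C^0}<\delta$,
\item $\scal_{\hat g_{z,t}}=f+t+e(z,t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $dV_z$ for the volume element of $g_z$.
We choose $F$ such that
\begin{equation}\label{coercive}
a\int_M|dw|_{g_z}^2\,dV_z>\frac4{n-2}\,(\max|f|+1)\int_Mw^2\,dV_z
\end{equation}
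for all $z$ and all nonzero $w\in H^1(M)$ orthogonal to $F$ in $L^2(dV_z)$.
To see that this is possible, take an increasing sequence of finite dimensional
subspaces of $C^\infty(M)$ whose union is dense in $L^2$.
If none of them worked, normalized counterexamples would be bounded in $H^1$.
By Rellich's theorem and the compactness of $T$, a subsequence would converge in
$L^2$ to a nonzero function orthogonal to all these subspaces, which is absurd.

For $(z,t)\in T\times F_1$, a continuous metric $\gamma$, and $R\in W^{-1,p}$ we
consider the following equations for a positive $u\in W^{1,p}$ and $e\in F$:
\begin{equation}\label{yamabe}
a\Delta_\gamma u+Ru-(f+t+e)\,u^{\frac{n+2}{n-2}}=0,\qquad
\int_M(u-1)\,\xi\,dV_z=0\quad\text{for all }\xi\in F .
\end{equation}
Here $\Delta_\gamma u$ stands for the functional
$\xi\mapsto\int\langle du,d\xi\rangle_\gamma\,dV_z$, and the other terms are also
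paired with test functions by means of $dV_z$.
Since $p>n$, the space $W^{1,p}$ is a Banach algebra embedded in $C^0$, and
multiplication $W^{1,p}\times W^{-1,p}\to W^{-1,p}$ is continuous.
So the left hand sides of \eqref{yamabe} define a map to $W^{-1,p}\times F^*$
which is differentiable in $(u,e)$.
This map and its derivative are continuous in all variables.

For $\gamma=g_z$ and $R=f+t$ the pair $(u,e)=(1,0)$ is a solution.
The linearization at this point is
$$
(w,\dot e)\mapsto\Bigl(a\Delta_{g_z}w-\frac4{n-2}(f+t)w-\dot e,\;\;
\xi\mapsto\int_Mw\,\xi\,dV_z\Bigr),
$$
a Fredholm operator of index zero.
If $(w,\dot e)$ lies in its kernel, then $w$ is orthogonal to $F$.
Testing the first component with $w$ and using \eqref{coercive} gives $w=0$, and
then $\dot e=0$.
Thus the linearization is invertible, and its inverse is uniformly bounded on the
compact set $T\times F_1$.
By the implicit function theorem, \eqref{yamabe} has a unique solution near
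$(1,0)$ whenever $\|\gamma-g_z\|_{C^0}+\|R-f-t\|_{W^{-1,p}}$ is less than a
constant independent of $(z,t)$.
This solution depends continuously on $(z,t,\gamma,R)$ and tends to $(1,0)$
uniformly as that sum tends to zero.

Now apply Lemma~\ref{lemmawiggle} with parameter space $T\times F_1$ and
$\phi_{z,t}:=(\scal_{g_z}-f-t)^{1/2}$.
We obtain smooth metrics $\gamma=\gamma_{z,t}$ for which the above sum, with
$R:=\scal_\gamma$, is as small as we wish.
Since $\gamma$ has volume element $dV_z$, the operator $\Delta_\gamma$ in
\eqref{yamabe} is its Laplacian.
The solution $u$ is smooth by elliptic regularity, and
$\hat g_{z,t}:=u^{4/(n-2)}\gamma_{z,t}$ has the required properties.
\end{proof}

{\em Proof of the Theorem.}
Let $A_0$ and $K$ be as in Lemmas~\ref{lemmamatrix} and~\ref{lemmagraph}.
For $V'>0$ put $\tau=\tau(V'):=(V'/V)^{2/n}$.
Choose $\eta\in(0,V/2)$ so small that on
$$
T:=\{(A,V')\in\Sym\times\RR\,|\,|A-A_0|\leq\eta,\ |V'-V|\leq\eta\}
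$$
we have $\frac12\leq\tau\leq2$ and $\tau A\in K$.
Choose $\eps\in(0,\eta/2)$ so small that Lemma~\ref{lemmamodel} holds for $K$ and
$\eta/2$, and that $1/\eps>|A|$ for all $A\in K$.
Put $\kappa:=2(\max|f|+1)$.

Lemma~\ref{lemmagraph} with $\sigma=\kappa+a/\eps$ gives a family of
$\eps$-models on a connected sum $X$ of $M$ with copies of $S^1\times S^{n-1}$.
In each of these summands take a circle $S^1\times\{\mathrm{pt}\}$ with the
product framing.
Surgery along these circles turns $X$ into $M$.
Finitely many disjoint balls can be moved off the circles by an ambient isotopy.
Applying the inverse isotopy to the circles, we may assume that the metrics are
independent of $A$ near them.
By Lemma~\ref{lemmasurgery} there is a continuous family $(g_A',J')$, $A\in K$,
of $\eps$-models for $A$ on $M$ with $\scal_{g_A'}>\kappa$.

For $z=(A,V')\in T$ put
$$
g_z:=\tau\,g'_{\tau A}.
$$
Then $\scal_{g_z}>\kappa/2\geq f+1$, so Lemma~\ref{lemmaexact} applies.
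By compactness we can choose $\delta\leq1$ in that lemma so small that
$(\tau^{-1}\hat g_{z,t},J')$ is still an $\eps$-model for $\tau A$ for all
$(z,t)\in T\times F_1$.
Define a continuous map $\Phi:T\times F_1\to\Sym\times\RR\times F$ by
$$
\Phi(A,V',t):=\Bigl(\tau^{-1}\hat A(\tau^{-1}\hat g_{z,t},J'),\;
\vol(M,\hat g_{z,t}),\;t+e(z,t)\Bigr).
$$
By Lemma~\ref{lemmamodel} the first component has the eigenvalues
$\lambda_1(\hat g_{z,t}),\ldots,\lambda_N(\hat g_{z,t})$ and differs from $A$ by
at most $\eta$.
By (a) the second component differs from $V'$ by at most
$(V'/V)\,\eps\leq\eta$.
The third component equals $\scal_{\hat g_{z,t}}-f$ and differs from $t$ by at
most $1$.
Hence
$$
x\mapsto(A_0,V,0)+x-\Phi(x)
$$
maps the finite dimensional compact convex set $T\times F_1$ into itself.
By Brouwer's fixed point theorem there is a point $(z,t)$ with
$\Phi(z,t)=(A_0,V,0)$.
The metric $g:=\hat g_{z,t}$ has scalar curvature $f$ and volume $V$, and
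$\lambda_k(g)=\lambda_k(A_0)=\ell_k$ for $k=1,\ldots,N$.
$\hfill\Box$

\medskip

For $n=3$ and constant $f$ one omits Lemma~\ref{lemmasurgery} and runs the same
argument on $X$ instead of $M$.
This gives the statement made at the end of the introduction.

\end{document}
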